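# A short proof of the typicalness of chaos in integral vortices of Hamiltonian systems with discontinuous right-hand side

Claude

*Autonomous unpublished manuscript*

We consider a piecewise smooth Hamiltonian system near a second-order singular point where three domains of smoothness meet. Zelikin, Lokutsievskiy and Hildebrand showed that, for an open set of such systems, the trajectories reaching this point in finite time include a Cantor family with Bernoulli dynamics. We give a short proof in which the only unknowns are the switching times.

## 1. Introduction

When the control ranges over a polygon, the Pontryagin Maximum Principle produces a Hamiltonian that is a maximum of finitely many smooth functions. Its trajectories may reach a singular point after infinitely many switchings in finite time. For two domains of smoothness this chattering was analysed by Kupka [3] and by Zelikin and Borisov [4]. For three domains, Zelikin, Melnikov and Hildebrand [2] found several self-similar trajectories in a model problem with control in a triangle.

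Zelikin, Lokutsievskiy and Hildebrand [1] discovered that the model problem is chaotic and that this behaviour is typical. They construct the optimal synthesis, blow up the singular point and locate a homoclinic point by numerical simulation. They then pass to general systems by using Poisson brackets as coordinates and applying the Hadamard–Perron theorem.

We prove their typicalness theorem [1, Theorem 8] under weaker hypotheses, together with its model version [1, Theorem 2]. For the exactly equilateral case, [1, Theorems 6 and 7] also identify a larger Markov chain and give numerical bounds for its dimension. **Those refinements are not reproved here.**

Our method is to prescribe the order of the switchings and solve for their times. The passage from the model to a general system then takes one integral formula and the contraction principle. The chaos comes from one approximate homoclinic orbit, given by a short table. Checking the table and the linearization along it is a finite computation. It was done by direct decimal arithmetic, not by machine, and all data needed to repeat it are printed below. The only result on the model problem that we quote is the description in [2] of two cycles, which enters item (IV) alone.

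The transitions called A and C below, the nine-link cycle formed by C, and the idea of using a homoclinic orbit come from [1]. The integral formula is a truncated Chen–Fliess expansion [5], and an integrated form of the descending system of [1]. Correcting an approximate orbit in a space of bounded sequences is the shadowing method of Palmer [6] and of Coomes, Koçak and Palmer [7].

Sections 3 and 4 treat the model problem, and Sections 5 and 6 the general system.

## 2. Formulation of the theorem

Let $H_1,H_2,H_3$ be smooth near a point $x_0$ of a symplectic manifold, and let $H=\max_i H_i$. Put $\mathcal S_{ij}=\{H_i=H_j=H\}$ and $\mathcal S=\bigcup\mathcal S_{ij}$. Trajectories are understood in Filippov's sense. Write

$$G=\tfrac13(H_1+H_2+H_3),\qquad h_i=H_i-G,\qquad K_i^{l_1\dots l_j}=\{H_{l_j},\dots\{H_{l_1},h_i\}\dots\}.$$

We assume that, for some $c>0$ and all indices,

$$K_i^{l_1\dots l_j}(x_0)=0\quad(0\le j\le3),\qquad \bigl|cK_i^{l_1\dots l_4}(x_0)-(8-24\delta_{il_4})\bigr|\le\gamma_0. \tag{1}$$

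The hypotheses of [1, Theorem 8] imply (1). At a strange point of [1] the first condition holds by definition, and $K_i^{l_1\dots l_4}(x_0)$ reduces to $\{h_{l_4},(\operatorname{ad}G)^3h_i\}(x_0)$. This is the form $B$ of [1], whose equilateral value is a positive multiple of $8-24\delta_{il_4}$. We do not need the rank condition of [1]. The case $H=\min_iH_i$ follows by passing to $-H$, which reverses time.

Let $\Sigma^+$ be the space of one-sided binary sequences, and let $\mathrm{sh}$ be the left shift.

**Theorem.** *There is an absolute constant $\gamma_0>0$ such that, under (1), there is a set $\Xi$ near $x_0$ with the following properties.*

*(I) The forward trajectory of each $z\in\Xi$ exists and is unique until a finite time $T(z)$, when it reaches $x_0$.*

*(II) Before time $T(z)$ it stays in $\Xi$ and crosses $\mathcal S$ at an infinite sequence of times tending to $T(z)$.*

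*(III) Let $\Phi$ send each crossing to the next, and let $n=53$. There is a continuous surjection $\Psi:\Xi\cap\mathcal S\to\Sigma^+\sqcup\Sigma^+$ with $\Psi\circ\Phi^n=\mathrm{sh}\circ\Psi$. Moreover, $\Xi\cap\mathcal S=\bigsqcup_{j<n}\Phi^j\Lambda$ for a set $\Lambda$ with $\Phi^n\Lambda\subset\Lambda$. For every code $\omega$, the set $D=\Lambda\cap\Psi^{-1}(\omega)$ is an open two-dimensional disc, and $\operatorname{diam}\Phi^kD\to0$.*

*(IV) The point $x_0$ is also reached by two one-parameter families of trajectories with itineraries $123123\dots$ and $132132\dots$, and by three two-parameter families with itineraries $ijik\,ijik\dots$, where $\{i,j,k\}=\{1,2,3\}$.*

*(V) The same statements hold, with time reversed, for trajectories leaving $x_0$.*

**Remark 1.** In [1] the assertion about discs is printed without $\Lambda$, but the coding is constructed only on every $n$-th crossing, and it has to be read on that subset. The set in [1] contains a six-link cycle, which alone gives six disjoint $\Phi^n$-invariant discs, whereas the shift on $\Sigma^+\sqcup\Sigma^+$ has four fixed points.

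## 3. The model problem in terms of switching times

### 3.1. The switching equations

The model problem is to minimize $\int_0^\infty|x|^2dt$ subject to $\ddot x=u$, where $u$ lies in an equilateral triangle with centre $0$ and vertices $u_1,u_2,u_3$. The Maximum Principle gives $\psi^{(4)}=-u$, where $u$ maximizes $\langle\psi,u\rangle$.

Let $\tau$ be the time remaining until the origin is reached. Fix an *itinerary* $i_{-1},i_0,i_1,\dots$ with distinct neighbouring terms, and times $\tau_0>\tau_1>\dots\to0$. Put $i(\tau)=i_k$ on $(\tau_{k+1},\tau_k)$, and

$$f_i(\tau)=4\int_0^\tau(\tau-\sigma)^3\,\mathbf 1_{i(\sigma)=i}\,d\sigma .$$

Then $\langle\psi,u_i\rangle$ is a positive multiple of $\tau^4/3-f_i$, so the active index must minimize $f_i$. In particular,

$$E_k(\theta):=\tau_k^{-4}(f_{i_k}-f_{i_{k-1}})(\tau_k)=0,\qquad \theta=\bigl(\ln(\tau_{k+1}/\tau_k)\bigr)_{k\ge0}.$$

We only consider sequences $\theta$ whose entries lie in a compact subset of $(-\infty,0)$. The series defining $E_k$ and its derivatives then converge geometrically, so $E$ is a smooth map from an open subset of $\ell^\infty$ to $\ell^\infty$.

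Call a solution of $E=0$ *regular* if, on each $[\tau_{k+1},\tau_k]$, the differences $f_i-f_{i_k}$ with $i\ne i_k$ are positive except for simple zeros at the prescribed switchings. A set of solutions is *uniformly regular* if all coordinatewise limits of their shifts are regular. By compactness, positivity and simplicity then hold with a uniform margin once each interval is rescaled to unit length. They therefore survive uniformly $C^1$-small perturbations that keep the prescribed zeros.

**Definition.** A *robust family of dimension $d$* is a collection of itineraries, each equipped with a map $\theta(p,\varepsilon)$. Here $p$ ranges over a fixed closed ball in $\mathbb R^d$ and $\varepsilon$ over a fixed ball $\|\varepsilon\|_\infty\le\varepsilon_*$. We require that:

- $E(\theta(p,\varepsilon))=\varepsilon$, and $\theta(p,\varepsilon)$ determines $p$;
- the maps have a common Lipschitz constant, and all their entries lie in one compact subset of $(-\infty,0)$;
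- the solutions $\theta(p,0)$ are uniformly regular.

### 3.2. Blocks

We build itineraries from blocks. A block has labels $(P,Q,R)$, a permutation of $(1,2,3)$, and starts with a switching from $Q$ to $P$. Rescale so that this happens at $\tau=1$. The active index is

$$P\ \text{on }(a,1),\qquad Q\ \text{on }(b,a),\qquad R\ \text{on }(\lambda,b).$$

The block has *type C* if $a>b$, and *type A* if $a=b$, in which case the middle arc is absent. The next block starts at $\lambda$ and has labels $(Q,R,P)$. Quantities belonging to it carry a superscript $+$.

For $\tau=1/r\ge1$, let $X(r)$ and $Y(r)$ be the contributions of the interval $(0,1)$ to $(f_R-f_P)/\tau^4$ and $(f_P-f_Q)/\tau^4$. With $g(r)=1-(1-r)^4$, integration gives

$$\begin{aligned}X(r)&=g(ra)+g(rb)-g(r)-g(r\lambda)-(X^++Y^+)(r\lambda),\\ Y(r)&=g(r)-2g(ra)+g(rb)+X^+(r\lambda).\end{aligned}\tag{2}$$

Write $X=4X_1r-6X_2r^2+4X_3r^3-X_4r^4$, and similarly for $Y$. Then (2) becomes

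$$X_k=a^k+b^k-1-\lambda^k(1+X_k^++Y_k^+),\qquad Y_k=1-2a^k+b^k+\lambda^kX_k^+ .\tag{3}$$

Put $\kappa=\lambda/a$ and $\rho=\lambda/b$. Up to sign, the components of $E$ belonging to the block are

$$\begin{aligned}\text{type C:}&\quad Y(1),\quad X^+(\kappa)-(1-b/a)^4,\quad Y^+(\rho)-(1-\rho)^4;\\ \text{type A:}&\quad Y(1),\quad (X^++Y^+)(\rho)-(1-\rho)^4 .\end{aligned}\tag{4}$$

From now on, block sequences are measured in the sup norm of $\ln a,\ln b,\ln\lambda$, which is equivalent to the sup norm of $\theta$.

## 4. Chaotic behaviour in the model problem

### 4.1. An approximate homoclinic orbit

Let $F$ be the block of type C with

$$(a,b,\lambda)=(0.530550,\ 0.510311,\ 0.160603).$$

For the constant sequence $FFF\dots$, recursion (3) gives

$$\begin{aligned}(X_k)&\approx-(0.1617391,\ 0.4889455,\ 0.7223587,\ 0.8536520),\\ (Y_k)&\approx(0.4232352,\ 0.6848392,\ 0.8312195,\ 0.9087836).\end{aligned}$$

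Table 1 describes an excursion from $F$. Block $j$ is $F+10^{-6}(\Delta a,\Delta b,\Delta\lambda)$. Block $0$ has type A, and all others have type C.

**Table 1.**

| $j$ | $\Delta a$ | $\Delta b$ | $\Delta\lambda$ | $j$ | $\Delta a$ | $\Delta b$ | $\Delta\lambda$ |
|--:|--:|--:|--:|--:|--:|--:|--:|
| −9 | 0 | −4 | −3 | −1 | −332 | −8402 | −6814 |
| −8 | 0 | 12 | 9 | 0 | −1525 | 18714 | 8240 |
| −7 | 0 | −29 | −22 | 1 | −9469 | −19018 | −5953 |
| −6 | −1 | 75 | 57 | 2 | 1734 | 3660 | 1144 |
| −5 | 2 | −192 | −147 | 3 | −343 | −718 | −224 |
| −4 | −8 | 487 | 370 | 4 | 67 | 140 | 44 |
| −3 | 1 | −1256 | −978 | 5 | −13 | −27 | −8 |
| −2 | −128 | 3110 | 2300 | 6 | 3 | 5 | 2 |

Let $W$ be this string of 16 blocks, and put $W_0=WFF$ and $W_1=FWF$. Each of these two words has 18 blocks and $17\cdot3+2=53$ switchings, and returns the labels to their initial values. For $\omega\in\Sigma^+$, let $\theta_\omega^0$ be the sequence $W_{\omega_0}W_{\omega_1}\dots$.

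**Lemma 1.** $\|E(\theta^0_\omega)\|_\infty<2.5\cdot10^{-6}$ *for every $\omega$.*

*Proof.* Run (3) from $j=6$ down to $j=-9$ and substitute in (4). The recursion damps the influence of later blocks by a factor of at most $2\lambda<0.34$ per block. To the required accuracy it therefore suffices to check two copies of $W$ separated by one, two or three blocks $F$. The largest residual is about $1.8\cdot10^{-6}$. ∎

Let $U_\omega$ be the ball of radius $7\cdot10^{-4}$ about $\theta^0_\omega$, with the block types held fixed.

### 4.2. The linearized equations

Define $p(\theta)$ as the value of $X(0.3)/1.2$ in the first block, minus the same quantity for $\theta_\omega^0$. Give pairs $(p,\varepsilon)$ the norm $\max(|p|/25,\|\varepsilon\|_\infty)$.

**Lemma 2.** *At every point of $U_\omega$, the derivative of $\theta\mapsto(p,E)$ is invertible, and its inverse has norm at most $225$. Under the inverse image of a unit vector, $X(0.3)/1.2$ varies by less than $25$ in every block after the first.*

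*Proof.* **The equations.** Let $\alpha,\beta,\mu$ be the variations of $\ln a,\ln b,\ln\lambda$. Let $\xi,\eta$ be the variations of the cubics $X/4r$ and $Y/4r$. Put $J_X=\frac14dX^+/dr$ and $J_Y=\frac14dY^+/dr$. Differentiating (2) gives

$$\begin{aligned}\xi(r)&=a(1-ra)^3\alpha+b(1-rb)^3\beta-\lambda\bigl[(1-r\lambda)^3+(J_X+J_Y)(r\lambda)\bigr]\mu-\lambda(\xi^++\eta^+)(r\lambda),\\ \eta(r)&=-2a(1-ra)^3\alpha+b(1-rb)^3\beta+\lambda J_X(r\lambda)\mu+\lambda\xi^+(r\lambda).\end{aligned}\tag{5}$$

For given bounded $\alpha,\beta,\mu$ this recursion has exactly one bounded solution, so we may treat $\xi,\eta$ as further unknowns.

Let $\varepsilon_i$ be the prescribed variations of (4), and put $\chi=(b/\lambda)(1-b/a)^3$. For type C the equations are

$$\begin{aligned}\eta(1)&=\varepsilon_1/4,\\ \xi^+(\kappa)+J_X(\kappa)(\mu-\alpha)+\chi(\beta-\alpha)&=\varepsilon_2/(4\kappa),\\ \eta^+(\rho)+\bigl[J_Y(\rho)+(1-\rho)^3\bigr](\mu-\beta)&=\varepsilon_3/(4\rho).\end{aligned}\tag{6}$$

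For type A, the last two are replaced by $\alpha=\beta$ and

$$(\xi^++\eta^+)(\rho)+\bigl[(J_X+J_Y)(\rho)+(1-\rho)^3\bigr](\mu-\beta)=\varepsilon_2/(4\rho).$$

**Coordinates.** Put $w=0.3-r$ and $m(r)=1+2.5w+2w^2$. Expand

$$\xi=\xi_0\,m+\xi_1(w+w^2)+\xi_2w^2+\xi_3w^3,$$

and likewise $\eta$. The variation of $p$ is $\xi_0$ in the first block. Set

$$N_1=\max(|\xi_1|,|\eta_1|),\qquad N_2=\max\bigl(|\xi_2|+\tfrac12|\xi_3|,\ |\eta_2|+\tfrac12|\eta_3|\bigr).$$

For example, in the sequence $FFF\dots$, omitting the terms in $\varepsilon$ and in $\xi^+_{2},\xi^+_3,\eta^+_{2},\eta_3^+$, equations (6) and (5) read

$$\begin{aligned}0&=-.1098\alpha+.0599\beta+.0034\mu+.2228\xi_0^++.0255\xi_1^+,\\ 0&=.993\xi_0^+-.003\xi_1^++.1074(\mu-\alpha)+.0002(\beta-\alpha),\\ 0&=.964\eta_0^+-.0145\eta_1^++.317(\mu-\beta),\\ \xi_0&=.315\alpha+.310\beta-.176\mu-.282(\xi_0^++\eta_0^+)-.051(\xi_1^++\eta_1^+),\\ \eta_0&=-.631\alpha+.310\beta-.015\mu+.282\xi_0^++.051\xi_1^+,\\ \xi_1&=-.191\alpha-.215\beta+.356\mu+.615(\xi_0^++\eta_0^+)+.088(\xi_1^++\eta_1^+),\\ \eta_1&=.383\alpha-.215\beta+.006\mu-.615\xi_0^+-.088\xi_1^+ .\end{aligned}$$

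**Elimination.** Solve (6) for $\mu,\alpha,\xi_0^+$ and substitute in (5). For type C the third equation gives $\mu$. With $\nu=\lambda m(\lambda)/m(\kappa)$, the first two then give

$$\alpha=\frac{[b(1-b)^3-\nu\chi]\,\beta-[\nu J_X(\kappa)-\lambda J_X(\lambda)]\,\mu+\dots}{2a(1-a)^3-\nu\,(J_X(\kappa)+\chi)},$$

where the denominator exceeds $0.08$. Every quantity becomes a linear function of $\beta$, $\varepsilon$, and the coordinates of $\xi^+,\eta^+$ other than $\xi_0^+$. Table 2 lists the coefficients of $(\beta,\eta_0^+)$ at $\theta^0_\omega$. For the blocks not shown, the entries lie within the range of those for $j=\pm1,\pm2$.

**Table 2.**

| | $F$ | $j=2$ | $j=1$ | $j=0$ | $j=-1$ | $j=-2$ |
|---|---|---|---|---|---|---|
| $\alpha$ | .458, .73 | .452, .75 | .487, .66 | 1, 0 | .491, .61 | .444, .78 |
| $\mu$ | 1, −3.04 | 1, −3.04 | 1, −3.04 | .468, −2.35 | 1, −2.91 | 1, −3.08 |
| $\xi_0^+$ | −.059, .41 | −.060, .41 | −.054, .39 | .234, .03 | −.051, .35 | −.062, .43 |
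| $\xi_0$ | .295, .37 | .294, .37 | .301, .35 | .476, .12 | .303, .33 | .292, .38 |
| $\eta_0$ | −.011, −.30 | −.007, −.31 | −.030, −.26 | −.255, .05 | −.030, −.25 | −.003, −.32 |
| $\xi_1$ | .017, −.36 | .024, −.35 | −.017, −.36 | −.068, −.19 | .004, −.34 | .022, −.36 |
| $\eta_1$ | .003, .01 | .003, .01 | .001, .02 | .048, −.04 | .001, .01 | .004, .01 |

Inside $U_\omega$, the numbers $a,b$ move by less than $4\cdot10^{-4}$ and $\lambda$ by less than $1.2\cdot10^{-4}$. By (3), the quantities $J_X(\lambda)$, $J_X(\kappa)$ and the coefficient of $\mu-\beta$ move by less than $9\cdot10^{-4}$, $7\cdot10^{-4}$ and $1.5\cdot10^{-3}$ respectively. Carrying this through the elimination changes the first entry of each pair by less than $0.006$ and the second by less than $0.025$.

The same elimination gives the remaining coefficients. The result, valid throughout $U_\omega$, is Table 3. Its entries are upper bounds for the contributions per unit of $|\beta|$, $|\eta_0^+|$, $N_1^+$, $N_2^+$ and $\max_i|\varepsilon_i|$, in this order. The two entries marked $\ge$ are lower bounds.

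**Table 3.**

| | type C | type A |
|---|---|---|
| $\alpha$ | .5, .82, .35, .04, 6 | 1, 0, 0, 0, 0 |
| $\mu$ | 1, 3.11, .06, .01, 2.6 | .48, 2.4, .4, .04, 4.6 |
| $\xi_0^+$ | .069, .46, .06, .01, 1.9 | .245, .06, .12, .02, 1.2 |
| $\xi_0$ | ≥ .285, .41, .11, .04, 1.9 | ≥ .469, .15, .15, .04, .6 |
| $\eta_0$ | .037, .35, .16, .04, 3.3 | .27, .08, .02, .02, .5 |
| $\xi_1,\eta_1$ | .031, .39, .17, .04, 1.6 | .08, .22, .25, .05, 1 |

For the last two coordinates, the triangle inequality in (5) suffices:

$$N_2\le.21|\alpha|+.11|\beta|+.02|\mu|+.07(|\xi_0^+|+|\eta_0^+|)+.03(N_1^++N_2^+).$$

**Contraction.** Solve the row $\xi_0$ for $\beta$. The equations of a block now determine $\xi_0^+$ and the other seven coordinates of $(\xi,\eta)$, given $\xi_0$, the other seven coordinates of $(\xi^+,\eta^+)$, and $\varepsilon$. Suppose that

$$|\xi_0|\le25,\quad|\eta_0^+|\le24,\quad N_1^+\le22,\quad N_2^+\le52,\quad|\varepsilon_i|\le1 .$$

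Table 3 gives $|\beta|\le145$ for type C and $|\beta|\le74$ for type A. In both cases it follows that $|\alpha|\le108$, $|\mu|\le225$, and

$$|\xi_0^+|\le24.8,\quad|\eta_0|\le23.9,\quad N_1\le21.3,\quad N_2\le49 .$$

With $\xi_0$ of the first block prescribed, the linearized system is therefore a fixed-point equation for an affine contraction in the norm

$$\sup_{\text{blocks}}\max\bigl(|\xi_0|/25,\ |\eta_0|/24,\ N_1/22,\ N_2/52\bigr).$$

For data of norm at most one, this contraction preserves the unit ball. Its unique fixed point satisfies the asserted bounds. ∎

### 4.3. Exact solutions

**Lemma 3.** *The solutions of $E=0$ in the balls $U_\omega$ are uniformly regular.*

*Proof.* We use only bounds that pass to limits of shifts. By (3), the Taylor coefficients at $\tau=1$ of the cubics $\tau^4X(1/\tau)$ and $\tau^4Y(1/\tau)$ are, in every block, within $0.12$ of

$$(0.25,\ 1.04,\ 0.99,\ -0.65)\qquad\text{and}\qquad(0,\ 0.19,\ 0.97,\ 1.69).$$

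The first coefficient of the second cubic is exactly $0$, by (4).

We apply Descartes' rule for splines, which follows by repeated use of Rolle's theorem (compare [8]). List the four Taylor coefficients of a $C^3$ quartic spline at $\lambda$, followed by the successive values of its fourth derivative. The number of its zeros in $(\lambda,1]$, counted with multiplicity, is at most the number of sign changes in this list. The bounds above, applied to the next block, give

$$\begin{aligned}f_P-f_Q&:\ (+,+,+,-;\ 0,-,+),\\ f_Q-f_R&:\ (0,+,+,+;\ -,+,0),\\ f_P-f_R&:\ (+,+,+,+;\ -,0,+).\end{aligned}$$

For type A the middle value of the fourth derivative is omitted. Each difference thus has at most two zeros. The last two are positive just after $\lambda$ and negative at $1$, so each has exactly one zero, which is simple.

For type C, the zeros of $f_P-f_Q$ are $a$ and $1$, and the zero of $f_Q-f_R$ is $b<a$. Hence $f_R,f_Q,f_P$ are smallest in turn, as required.

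For type A, the zero of $f_P-f_R$ is $a$. At this point $(f_P-f_Q)/a^4=X^+(\rho)<0$, because this number is $-0.0065$ at $\theta_\omega^0$ and moves by less than $0.002$ in $U_\omega$. Consequently $f_Q>f_R$ on $(\lambda,a]$. The two zeros of $f_P-f_Q$ are $1$ and a point of $(\lambda,a)$, so $f_Q>f_P$ on $[a,1)$. Again the solution is regular. ∎

**Proposition 1.** *The itineraries of the sequences $\theta^0_\omega$ carry a robust family $\theta_\omega(p,\varepsilon)$ of dimension $1$, with $|p|\le p_0=7.5\cdot10^{-5}$. Deleting the first 53 entries of $\theta_\omega(p,\varepsilon)$ gives $\theta_{\mathrm{sh}\,\omega}(p',\varepsilon')$. Here $|p'|<p_0$, and $\varepsilon'$ is $\varepsilon$ with its first 53 entries deleted.*

*Proof.* Consider the closed ball of radius $3\cdot10^{-6}$ about $(0,E(\theta_\omega^0))$. Lift its radii through the map $(p,E)$, starting from $\theta_\omega^0$. By Lemma 2 the lifts have length at most $6.75\cdot10^{-4}$, so they stay in $U_\omega$. They define a $225$-Lipschitz right inverse $\theta_\omega$ on the ball.

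By Lemma 1 this ball contains all pairs with $|p|\le p_0$ and $\|\varepsilon\|_\infty\le5\cdot10^{-7}$. Lemma 3 gives uniform regularity.

Let $p'$ be the parameter of the shortened sequence. Integrating the last assertion of Lemma 2 along a radius gives $|p'|<p_0$, so $(p',\varepsilon')$ lies in the ball for $\mathrm{sh}\,\omega$. The two sequences in the statement depend continuously on $(p,\varepsilon)$ and agree at the centre. They have the same image under the locally injective map $(p,E)$, and hence agree everywhere. ∎

### 4.4. The three-link and four-link cycles

We quote the following from [2]; see also [1, §§2.7 and 3.5].

*The model problem has self-similar trajectories entering the origin with itineraries $(123)^\infty$, $(132)^\infty$ and $(ijik)^\infty$. They cross the switching surface transversally and avoid its triple stratum. Modulo scaling they are hyperbolic periodic orbits, whose Poincaré maps have $d=0$, $0$ and $1$ multipliers inside the unit circle, respectively.*

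**Proposition 2.** *Each of these itineraries carries a robust family of the corresponding dimension $d$.*

*Proof.* Let $v_k\in\mathbb R^8$ be the phase point at the $k$-th switching, rescaled so that $\tau_k=1$. As in (3), $v_k$ is a contracting affine function of $v_{k+1}$, depending on $\theta_k$. A bounded variation $\delta\theta$ therefore determines a unique bounded sequence $\delta v$. Conversely, by transversality, $\delta v_k$ and the condition $\delta E_{k+1}=\varepsilon_{k+1}$ determine $\delta\theta_k$ and $\delta v_{k+1}$.

Thus the solutions of $DE\,\delta\theta=\varepsilon$ correspond to the bounded solutions of an inhomogeneous linear recurrence with periodic coefficients. Its homogeneous part is the derivative of the Poincaré map, extended by one coordinate: the ratio of $\tau_k$ to the size of the phase point. A variation of this coordinate alone adds the same constant to all $\tau_k$. Its multiplier is $\tau_0/\tau_q>1$, where $q$ is the period.

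The recurrence is therefore hyperbolic with $d$ contracting directions. Hence $DE$ is surjective and has a $d$-dimensional kernel. The implicit function theorem gives $\theta(p,\varepsilon)$. For small $p$, uniform regularity is inherited from the cycle. ∎

## 5. Passage to a general Hamiltonian system

**Proposition 3.** *For every robust family of dimension $d$ there is $\gamma_0>0$ with the following property. If $H$ satisfies (1), then for some $s_0>0$, each itinerary of the family, each $p$ and each $s\in(0,s_0]$, there is a unique $\varepsilon$ with $\|\varepsilon\|_\infty\le\varepsilon_*$ such that $\tau_0=s$ and $\theta(p,\varepsilon)$ are the switching data of a trajectory ending at $x_0$.*

*This trajectory crosses $\mathcal S$ transversally and is the unique forward trajectory of its initial point $z(s,p)$. For each itinerary, $(s,p)\mapsto z(s,p)$ is a topological embedding.*

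*Proof.* Given a small $s$ and a sequence $\theta$, integrate backwards from $x_0$ with the prescribed itinerary:

$$dz/d\tau=-\vec H_{i(\tau)}(z),\qquad z(0)=x_0 .$$

Four integrations and the first condition in (1) give

$$h_i(z(\tau))=\int_{0<\sigma_4<\dots<\sigma_1<\tau}K_i^{\,i(\sigma_1)\dots i(\sigma_4)}\bigl(z(\sigma_4)\bigr)\,d\sigma .\tag{7}$$

If $cK$ is replaced by $8-24\delta_{i,i(\sigma_4)}$, then $c$ times the integral equals $\tau^4/3-f_i(\tau)$. The replacement changes the integrand by at most $\gamma=\gamma_0+C_Hs$, where $C_H$ depends on $H$. The switching conditions for $H$ therefore take the form

$$c\,\tau_k^{-4}(h_{i_{k-1}}-h_{i_k})(z(\tau_k))=E_k(\theta)+\Delta_k(s,\theta)=0,\qquad|\Delta_k|\le\gamma .$$

To estimate the Lipschitz constant of $\Delta_k$, rescale its integral to the unit simplex and change $\theta$ by $\delta$ in the sup norm. The ratios $\tau_j/\tau_k$ decay geometrically, so the rescaled itinerary changes on a set of measure $O(\delta)$. This contributes $O(\gamma\delta)$. Also $\tau_k$ changes by $O(s\delta)$, and by Gronwall's inequality so does the rescaled curve $z$.

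After increasing $C_H$, it follows that $\Delta(s,\cdot)$ has Lipschitz constant at most $C\gamma$ in $\ell^\infty$, with $C$ depending only on the family. For small $\gamma_0$ and $s_0$, the equation

$$\varepsilon=-\Delta\bigl(s,\theta(p,\varepsilon)\bigr)$$

is thus a contraction on $\|\varepsilon\|_\infty\le\varepsilon_*$. Its unique solution is $O(\gamma)$ and depends continuously on $(s,p)$.

It remains to check that the prescribed Hamiltonian is the largest one. Use (7), together with the analogous triple integral for the derivative. On each rescaled interval they show that the functions $c\,\tau_k^{-4}(h_{i_k}-h_i)(z(\tau))$ are $O(\gamma)$-close in $C^1$ to the model differences for $\theta(p,0)$. They have the prescribed zeros. By uniform regularity, those zeros are simple and the functions are positive elsewhere.

So $z$ is a trajectory of $H$. At each switching exactly two Hamiltonians are maximal and their Poisson bracket is nonzero. Both vector fields then cross $\mathcal S$ in the same direction, which gives forward uniqueness.

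Consequently the initial point determines $s$ and $\theta$, and hence $p$. The map $z(s,p)$ is continuous and injective, avoids $x_0$, and tends uniformly to $x_0$ as $s\to0$. It extends to a continuous injection of a compact cone, and so is an embedding. ∎

## 6. Conclusion of the proof

Apply Proposition 3 to the family of Proposition 1, once with initial labels $(1,2,3)$ and once with $(1,3,2)$. Let $\Lambda$ consist of all resulting points $z_\omega(s,p)$ with $0<s<s_0$ and $|p|<p_0$. Let $\Xi$ be the union of their forward trajectories, with $x_0$ removed. Items (I) and (II) follow.

On $\Lambda$, let $\Psi$ record $\omega$ and the choice of initial labels. It is surjective, and its fibres are open two-dimensional discs. It is continuous because any finite part of a transversal itinerary is locally constant. The shift property in Proposition 1 and the uniqueness of $\varepsilon$ in Proposition 3 give

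$$\Phi^{53}z_\omega(s,p)=z_{\mathrm{sh}\,\omega}(\tau_{53},p').$$

Hence $\Phi^{53}\Lambda\subset\Lambda$ and $\Psi\circ\Phi^{53}=\mathrm{sh}\circ\Psi$ on $\Lambda$. The $k$-th image of a fibre lies within $O(\tau_k)$ of $x_0$, so its diameter tends to zero.

The sets $\Phi^j\Lambda$, $0\le j<53$, are disjoint and relatively open in $\Xi\cap\mathcal S$. Indeed, four successive indices of the form $i,i',i'',i$, with $i,i',i''$ distinct, occur only around a block of type A. The labels of that block show whether it belongs to $W_0$ or to $W_1$, so a finite part of the itinerary determines $j$. We may therefore extend $\Psi$ continuously by setting $\Psi=\Psi\circ\Phi^{53-j}$ on $\Phi^j\Lambda$ for $j\ge1$. This proves (III).

Item (IV) follows from Propositions 2 and 3, with parameters $(s,p)$. Only finitely many robust families have been used, and none depends on $H$, so $\gamma_0$ is an absolute constant.

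Finally, reversing time changes the sign in the differential equation for $z$. Four integrations leave (7) unchanged, and the same argument proves (V). ∎

**Remark 2.** The argument also proves [1, Theorem 2], on the model problem with a triangle close to the equilateral one, with the same $n$. In that system the brackets in (7) are constants, so $\Delta$ does not depend on $s$ and no restriction on $s$ is needed. For two-sided words, the contraction in Lemma 2 works without prescribing $p$. We obtain trajectories defined for all negative times, and a semi-conjugacy onto two copies of the two-sided shift. These trajectories are optimal because the problem is convex and their adjoint variables vanish on reaching the origin.

## References

1. M. I. Zelikin, L. V. Lokutsievskiy, R. Hildebrand, *Typicalness of chaotic fractal behaviour of integral vortexes in Hamiltonian systems with discontinuous right hand side*, arXiv:1506.02320; Contemporary Mathematics. Fundamental Directions **56** (2015), 5–128.
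2. M. I. Zelikin, N. B. Melnikov, R. Hildebrand, *The topological structure of the phase portrait of a typical fiber of optimal synthesis for chattering problems*, Proc. Steklov Inst. Math. **233** (2001), 116–142.
3. I. Kupka, *Fuller's phenomena*, Progr. Systems Control Theory, Birkhäuser, Boston, 1990, 129–142.
4. M. I. Zelikin, V. F. Borisov, *Theory of Chattering Control*, Birkhäuser, Boston, 1994.
5. M. Fliess, *Fonctionnelles causales non linéaires et indéterminées non commutatives*, Bull. Soc. Math. France **109** (1981), 3–40.
6. K. J. Palmer, *Exponential dichotomies, the shadowing lemma and transversal homoclinic points*, Dynamics Reported **1** (1988), 265–306.
7. B. A. Coomes, H. Koçak, K. J. Palmer, *Homoclinic shadowing*, J. Dynam. Differential Equations **17** (2005), 175–215.
8. A. A. Melkman, *The Budan–Fourier theorem for splines*, Israel J. Math. **19** (1974), 256–263.
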